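\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\newcommand{\FF}{{\cal F}}

\begin{document}

\title{Graph-Codes for Stars and Matchings by Counting Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a star or a matching with $2k$ edges. How large can a family of
graphs on $n$ labelled vertices be, if no two of its members differ in
precisely a copy of $H$? Alon showed that the answer is a fraction
$\Theta_k(n^{-k})$ of all graphs, deriving the upper bound from the
forbidden intersection theorem of Frankl and F\"uredi. We give a short,
self-contained proof of his theorem, with explicit constants. The upper
bound needs only the cancellation of a repeated step in a walk and two
applications of the Cauchy--Schwarz inequality.
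\end{abstract}

\section{Introduction}

\subsection{The problem}

Identify each graph on $[n]=\{1,\ldots,n\}$ with its set of edges, and
write $G+G'$ for the symmetric difference of $G$ and $G'$. This addition is
commutative and associative, and $G+G$ is the empty graph. Given a graph
$H$ with at least one edge, a family $\FF$ of graphs on $[n]$ is an
{\em $H$-code} if $G+G'$ is never a copy of $H$ for $G,G'\in\FF$ (isolated
vertices are ignored). The {\em density} of $\FF$ is
$|\FF|/2^{\binom n2}$, and $d_H(n)$ is the largest density of an $H$-code.

Following the work in \cite{AGKMS}, Alon \cite{Al} asked whether $d_H(n)$
tends to $0$ whenever $H$ has an even number of edges. His main result
determines its order of magnitude for the star $K_{1,2k}$ and for the
matching $M_{2k}$ with $2k$ edges. The lower bound comes from BCH codes.
The harder part is the upper bound. It reduces to the fact that a subset of
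$\{0,1\}^m$ with no two points at Hamming distance exactly $2k$ has density
$O_k(m^{-k})$, which goes back to Bassalygo, Cohen and Z\'emor \cite{BCZ}.

We know of three earlier routes to this bound. Two of them start by
averaging over the translates of one layer of the cube, which leads to a
problem on set systems with a forbidden intersection size. Alon solves that
problem by the theorem of Frankl and F\"uredi \cite{FF}, whose proof uses
the delta-system method, and Bshouty \cite{Bs} does the same for complete
bipartite graphs. One can instead apply the linear algebraic theorem of
Frankl and Wilson \cite{FW}. This is done in \cite{Al} for prime $k$, and
Balogh, Chen and Li \cite[Theorem 1.7]{BCL} handle every $k$ by moving to
layer $k+p-1$ for a prime power $p\geq k$. The third route is spectral. It
combines the Delsarte--Hoffman bound with an estimate for the minimum of a
Krawtchouk polynomial; see \cite{NKZ} for such an estimate, and \cite{CLV}
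for the Fourier form of the bound for graph-codes.

The proof in this note uses no reduction to a layer, no intersection
theorem and no eigenvalues. It counts walks from the code to itself.

\subsection{Results}

We prove Alon's theorem \cite[Theorem 1.2]{Al} in the following explicit
form.

\begin{theo}
\label{main}
Let $k\geq 1$ and let $H$ be $K_{1,2k}$ or $M_{2k}$. For every $n\geq 2$,
$$
\left(\frac{1}{2n}\right)^k \leq d_H(n) \leq \left(\frac{6k^2}{n}\right)^k .
$$
In particular, $d_H(n)=\Theta_k(1/n^k)$.
\end{theo}

The upper bounds for stars and for matchings are instances of one
statement.

\begin{prop}
\label{walks}
Let $k,m\geq 1$, and let $S$ be a set of $m$ graphs on $[n]$ such that the
sum of any $2k$ distinct members of $S$ is a copy of $H$. Then
$$
d_H(n)\leq \binom{2k}{2}^k \frac{1}{m^k}.
$$
\end{prop}

\noindent
{\bf Remark:}\, Bounding degenerate walks in terms of shorter ones, and
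comparing different lengths by log-convexity, is a known technique. It was
used to find rainbow cycles by Janzer \cite{Ja}, by Janzer and Sudakov
\cite[Section 3]{JS}, and by Kim, Lee, Liu and Tran \cite{KLLT}. What is
new here, to our knowledge, is its use for codes with a forbidden
difference, where commutativity makes the bound on degenerate walks
immediate. The construction for the lower bound is Alon's. We verify it
directly, so that no result from coding theory has to be quoted.

\section{Proofs}

\subsection{Upper bounds}

\noindent
{\bf Proof of Proposition \ref{walks}:}\,
Let $\FF$ be a nonempty $H$-code. A {\em walk of length $\ell$} is a
sequence $(G,s_1,\ldots,s_\ell)$ with start $G\in\FF$ and steps $s_i\in S$.
It {\em ends} at $G+s_1+\cdots+s_\ell$. Let $w_j$ be the number of walks of
length $2j$ that end in $\FF$. Then $w_0=|\FF|$, and $w_j>0$ for all $j$,
since one step may be repeated $2j$ times.

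A walk counted by $w_k$ has two equal steps, as otherwise its start and its
end would differ by a copy of $H$. Deleting these two steps does not change
the end. The walk is determined by the shorter walk, the two positions and
the deleted step, so
\begin{equation}
\label{e1}
w_k\leq \binom{2k}{2}\, m\, w_{k-1}.
\end{equation}

For a graph $X$ on $[n]$, let $f_\ell(X)$ be the number of walks of length
$\ell$ that end at $X$. The equation $G+s_1+\cdots+s_{2j}=G'$ can be
rewritten as $G+s_1+\cdots+s_a=G'+s_{a+1}+\cdots+s_{2j}$. Hence
$$
w_j=\sum_X f_a(X)f_{2j-a}(X) \qquad (0\leq a\leq 2j),
$$
and in particular $w_j=\sum_X f_j(X)^2$. By Cauchy--Schwarz, for $j\geq 1$,
\begin{equation}
\label{e2}
w_j^2=\Big(\sum_X f_{j-1}(X)f_{j+1}(X)\Big)^2\leq w_{j-1}w_{j+1}.
\end{equation}
Thus the ratios $w_j/w_{j-1}$ are nondecreasing, and by (\ref{e1}) each of
the first $k$ of them is at most $\binom{2k}{2}m$. Multiplying these ratios
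gives $w_k\leq\binom{2k}{2}^k m^k|\FF|$.

Finally, there are $m^k|\FF|$ walks of length $k$, so Cauchy--Schwarz also
gives
\begin{equation}
\label{e3}
w_k=\sum_X f_k(X)^2\geq \frac{(m^k|\FF|)^2}{2^{\binom n2}}.
\end{equation}
Comparing the two bounds on $w_k$ shows that
$|\FF|/2^{\binom n2}\leq\binom{2k}{2}^k/m^k$. \hfill $\Box$
\vspace{0.5cm}

\noindent
{\bf Proof of Theorem \ref{main}, upper bound:}\,
Let $S$ consist of the $n-1$ edges at one vertex if $H=K_{1,2k}$, and of
$\lfloor n/2\rfloor$ disjoint edges if $H=M_{2k}$, each edge being viewed
as a graph. Any $2k$ of these edges form a copy of $H$. Apply Proposition
\ref{walks}, noting that $m\geq n/3$ and $\binom{2k}{2}\leq 2k^2$.
\hfill $\Box$

\subsection{Lower bounds}

What follows is the BCH construction (see \cite{MS}) as applied in
\cite{Al}. As in \cite{BCL} and \cite{Bs}, we allow $0$ as a label.
\vspace{0.5cm}

\noindent
{\bf Proof of Theorem \ref{main}, lower bound:}\,
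Let $q$ be the power of $2$ with $n\leq q<2n$, and regard the vertices as
distinct elements of the field $\mathbb{F}_q$. Give the edge $uv$ the label
$c(uv)=u+v$ if $H$ is a star. If $H$ is a matching, let $c(uv)$ be one of
$u$ and $v$, fixed arbitrarily. In both cases the $2k$ edges of any copy of
$H$ have distinct labels. Let $\FF$ be the family of all graphs $G$
satisfying
$$
\sum_{e\in G}c(e)^j=0 \qquad\mbox{for } j=1,3,\ldots,2k-1.
$$
It is the kernel of an additive map into $\mathbb{F}_q^k$. So it is closed
under addition, and its density is at least $q^{-k}>(2n)^{-k}$. It remains
to check that no copy of $H$ belongs to $\FF$.

Suppose one does. Let $A$ be its set of $2k$ labels, and put
$p_j=\sum_{a\in A}a^j$, where $0^0=1$. Then $p_j=0$ for odd $j<2k$. In
characteristic $2$ we also have $p_0=2k=0$ and $p_{2j}=p_j^2$, so $p_j=0$
for all $0\leq j<2k$. Therefore $\sum_{a\in A}P(a)=0$ for every polynomial
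$P$ of degree less than $2k$. Now fix $a_0\in A$ and take
$P(x)=\prod_{a\in A\setminus\{a_0\}}(x-a)$. The sum equals $P(a_0)\neq 0$,
a contradiction. \hfill $\Box$

\section{Concluding remarks and open problems}

\begin{itemize}
\item
Let $H$ be formed by gluing $2k$ copies of a graph $H'$, which has at least
one edge, along an independent set of $H'$. For large $n$ we can place
$\Omega_H(n)$ copies of $H'$ on $[n]$ that share this set and are otherwise
vertex disjoint. They are edge disjoint, so any $2k$ of them sum to a copy
of $H$, and Proposition \ref{walks} gives $d_H(n)=O_H(n^{-k})$. The case
$k=1$ is the bound of \cite[Proposition 1.5]{Al}. Taking $H'=K_{s,1}$,
glued along its $s$ leaves, gives the upper bound of \cite{Bs} for
$K_{s,2k}$.

\item
The proof of Proposition \ref{walks} applies unchanged in $Z_2^m$, with $S$
the set of unit vectors. It shows that a binary code of length $m$ in which
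the distance $2k$ does not occur has density at most
$\binom{2k}{2}^k/m^k$. We make no attempt to optimize the constant. When
$k$ is a prime power, the Frankl--Wilson theorem gives
$(2k-1)!/(k-1)!+o(1)$ in place of $\binom{2k}{2}^k$ as $m\to\infty$
\cite{BCL}, which is better for $k\geq 2$.

\item
The argument also counts the forbidden differences in a dense family. Let
$S$ be the set of edges used for Theorem \ref{main}, and let $\FF$ be any
family of density $\alpha\geq\big(2\binom{2k}{2}/m\big)^k$. Inequalities
(\ref{e2}) and (\ref{e3}) hold for every nonempty family, and they give
$$
\frac{w_k}{w_{k-1}}\geq\Big(\frac{w_k}{w_0}\Big)^{1/k}
\geq\alpha^{1/k}m^2\geq 2\binom{2k}{2}m .
$$
By the count leading to (\ref{e1}), at most half of the walks counted by
$w_k$ repeat a step. Each ordered pair in $\FF$ that differs in exactly
$2k$ edges, all from $S$, accounts for $(2k)!$ of the others. By
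(\ref{e3}) there are thus at least
$\frac12\alpha^2\binom{m}{2k}2^{\binom n2}$ such pairs. This is half the
number expected when each graph is chosen independently with probability
$\alpha$.

\item
Proposition \ref{walks} requires a large set $S$ all of whose sums of $2k$
distinct members are forbidden, and it does not settle Alon's question for
general $H$. In particular, we do not know whether $d_{K_4}(n)=o(1)$. See
\cite{Ve} for the corresponding question for linear codes.
\end{itemize}

\end{document}
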